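\documentclass[aps,pre,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\begin{document}

\title{Unbounded Energy Growth in the Modulated H\'enon--Heiles System: Hyperbolicity, Optimal Rate, and Absence of a Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a periodic modulation of the cubic coupling $\lambda(t)>0$ can pump energy into an orbit of the H\'enon--Heiles system that never escapes. The energy of every such orbit is asymptotically at most $\lambda^{2/5}(\kappa t)^3$, and this bound is attained. The rate $\kappa$ is a universal positive constant times an explicit integral of the waveform. It vanishes only when $\lambda^{-2/5}$ is a linear combination of $1$, $\cos2t$ and $\sin2t$, and then every non-escaping orbit is bounded. In particular, sinusoidal modulation produces unbounded energy growth at every relative amplitude $0<\epsilon<1$ and every frequency $\Omega$, with $\kappa$ increasing as $\Omega^3$ for fast driving. The main step is an invariant cone field which shows that the entire set of bounded orbits of the monkey saddle at positive energy is a uniformly hyperbolic horseshoe. The proofs use no smallness assumption on the modulation, no genericity assumption and no numerical integration.
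\end{abstract}

\maketitle

\section{Introduction}

The H\'enon--Heiles system \cite{HH} is a standard model of chaos and escape in two degrees of freedom. Its Hamiltonian is
\begin{equation}
\mathcal H=\frac12(p_x^2+p_y^2)+\frac12(x^2+y^2)+\lambda\Big(x^2y-\frac{y^3}{3}\Big).
\label{H}
\end{equation}
Above the energy $1/(6\lambda^2)$ the potential well opens into three valleys, along which orbits reach infinity in finite time. Some orbits nevertheless keep bouncing between the three hills that separate the valleys. When $\lambda$ depends on time, these orbits can exchange energy with the drive indefinitely.

Vijayan, Satishkumar, Wankhade and Sumathi \cite{source} studied the modulation
\begin{equation}
\lambda(t)=\lambda_0\,[1+\epsilon\cos\Omega t]
\label{sin}
\end{equation}
through first-order normal forms, a Melnikov integral, resonance overlap and simulations of energy growth. They describe a transition to global transport as $\epsilon$ increases, and a suppression of chaos at large $\Omega$. Their analysis is perturbative in $\epsilon$. It leaves open whether the energy of a non-escaping orbit can change by a large amount, for which parameters, and how fast.

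Unbounded energy growth under periodic forcing is known in other settings. Following an idea of Mather, it was proved for generic periodic perturbations of geodesic flows in Refs.~\cite{BT,DLS}. The work closest to ours is that of Gelfreich and Turaev \cite{GT}. They make an orbit gain energy by switching, in step with the drive, between two hyperbolic periodic orbits of the frozen system, and their applications include polynomial potentials and power-law growth. We use their switching mechanism. Its hypotheses are that the two orbits are joined by transverse heteroclinic connections and respond differently to the drive. For a given system, both have to be proved.

At high energy the H\'enon--Heiles potential reduces to its cubic part, the monkey saddle. Rod \cite{Rod} obtained complicated invariant sets for this potential by topological methods. Hyperbolic periodic orbits, and horseshoes near their connections, were studied by Churchill, Pecelli and Rod \cite{RPC,CR}. An optimal growth rate requires control of \emph{all} bounded orbits, and we know of no earlier proof that they form a single hyperbolic set.

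In the opposite direction, some modulations are known to be removable. The Ermakov transformation, which Danilov and Nagaitsev \cite{DN} use to make accelerator lattices time independent, turns Eq.~\eqref{H} into an autonomous system when $\lambda^{-2/5}=A_0+A_1\cos2t+A_2\sin2t$. The corresponding invariant in one degree of freedom is due to Hagel and Bouquet \cite{HB,Hagel}.

In this work we prove that these are the only positive $C^4$ periodic couplings without unbounded energy growth. For all others we find the exact maximal rate. Section~\ref{model} states the results, Sec.~\ref{limit} analyzes the monkey saddle, and Sec.~\ref{growth} treats the modulated system.

\section{Mathematical Model Formulation}
\label{model}

Let $\lambda$ be positive, $T$-periodic and of class $C^4$. With $Z=y+ix$ the equations of motion read $\ddot Z+Z=\lambda\bar Z^2$. We call a solution \emph{trapped} if it exists for all $t\ge0$. Every other solution becomes unbounded in finite time.

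The Ermakov transformation
\begin{equation}
\beta=\lambda^{-2/5},\qquad Z=\sqrt\beta\,Q,\qquad ds=dt/\beta
\end{equation}
moves the modulation to the linear term. With primes denoting $d/ds$,
\begin{equation}
Q''+g\,Q=\bar Q^2,\qquad
g=\tfrac12\beta\ddot\beta-\tfrac14\dot\beta^2+\beta^2,\qquad
\dot g=\tfrac12\beta\,(\dddot\beta+4\dot\beta).
\label{Q}
\end{equation}
The function $g(s)$ is $C^2$ and has period $T_s=\int_0^Tdt/\beta$. We write $\Var g$ for its total variation over one period. The transformed energy and its cube root $h=E^{1/3}$ satisfy
\begin{equation}
E=\tfrac12|Q'|^2+\tfrac12g|Q|^2-\tfrac13\re Q^3,\qquad
E'=\tfrac12g'|Q|^2,\qquad
h'=\frac{g'}{6}\,\frac{|Q|^2}{h^2}.
\label{drift}
\end{equation}

Freeze $h$ at a large value, put $Q=hq$, and use the fast time $\sigma=h^{1/2}(s-s_0)$. The linear term is then of order $1/h$, and the limit is the monkey saddle
\begin{equation}
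\frac{d^2q}{d\sigma^2}=\bar q^2,\qquad E_0=\tfrac12|p|^2-\tfrac13\re q^3,\qquad p=\frac{dq}{d\sigma}.
\label{ms}
\end{equation}
Let $\mathcal K$ be the set of states with $E_0=1$ whose orbits are bounded in both time directions. It is compact by Theorem~\ref{T2} below. Let $c_+$ and $c_-$ be the largest and smallest mean values of $|q|^2$ over invariant probability measures on $\mathcal K$. These numbers do not depend on $\lambda$. Define
\begin{equation}
\kappa=\frac{c_+-c_-}{12\,T}\Var g
=\frac{c_+-c_-}{24\,T}\int_0^T\beta\,\big|\dddot\beta+4\dot\beta\big|\,dt .
\label{kappa}
\end{equation}

\begin{theorem}\label{T1}
For every positive periodic coupling $\lambda$ of class $C^4$:
\begin{itemize}
\item[(i)] Every trapped solution satisfies $\limsup_{t\to\infty}|\beta\mathcal H|/t^3\le\kappa^3$.
\item[(ii)] If $\kappa>0$, then for every $k\in(0,\kappa]$ there is a trapped solution with $\beta\mathcal H/t^3\to k^3$. There is also a trapped solution with $\liminf\mathcal H<\infty$ and $\limsup\mathcal H=\infty$.
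\item[(iii)] $\kappa=0$ if and only if $\lambda^{-2/5}=A_0+A_1\cos2t+A_2\sin2t$. In that case every trapped solution is bounded for $t\ge0$.
\end{itemize}
\end{theorem}

\begin{corollary}
For the modulation \eqref{sin} with $\lambda_0>0$, one has $\kappa>0$ for all $0<\epsilon<1$ and all $\Omega>0$. As $\epsilon\to0$,
\begin{equation}
\frac{\lambda_0^{4/5}\,\kappa}{c_+-c_-}=
\begin{cases}
\dfrac{\Omega\,|\Omega^2-4|}{30\pi}\,\epsilon+O(\epsilon^2),&\Omega\ne2,\\[2ex]
\dfrac{14}{25\pi}\,\epsilon^2+O(\epsilon^3),&\Omega=2.
\end{cases}
\label{small}
\end{equation}
For fixed $\epsilon$, the ratio $\kappa/\Omega^3$ has a positive limit as $\Omega\to\infty$. For fixed $\lambda_0$ and $\Omega$, a solution attaining the rate $\kappa$ can be started at an energy bounded independently of $\epsilon\in(0,\frac12]$.
\end{corollary}

Both statements rest on the following description of the limit system.

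\begin{theorem}\label{T2}
The set $\mathcal K$ is compact and uniformly hyperbolic. After folding by the reflections in the valleys, its return map is topologically conjugate to the full shift on two symbols. Moreover, $c_-<1.25$ and $c_+>1.29$.
\end{theorem}

\section{High-Energy Limit (monkey saddle; $E\gg1$)}
\label{limit}

From now on, dots on $q$ and on quantities built from it denote $d/d\sigma$. Writing $q=a+ib=re^{i\theta}$, Eq.~\eqref{ms} becomes
\begin{equation}
\ddot a=a^2-b^2,\qquad \ddot b=-2ab .
\label{ab}
\end{equation}
It is invariant under rotation by $2\pi/3$, complex conjugation, time reversal, and the scaling $q(\sigma)\mapsto\alpha^2q(\alpha\sigma)$. The \emph{valleys} are the rays $\theta=0,\pm2\pi/3$. We use two identities:
\begin{equation}
I:=b^2+\frac{\dot b^2}{2a},\quad \dot I=-\frac{\dot a\,\dot b^2}{2a^2};
\qquad\qquad
\frac{d^2}{d\sigma^2}|q|^2=5|p|^2-6E_0 .
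\label{ids}
\end{equation}

\subsection{Escape Criteria}

\begin{lemma}\label{L1}
If a nonzero solution has $|b|\le a$ and $|\dot b|\le\dot a$ at $\sigma=0$, then it is unbounded in the future and $|b|<a$ for all $\sigma>0$.
\end{lemma}

We then say that the solution \emph{escapes along} the valley $\theta=0$, and likewise for the other valleys.

\begin{proof}
Suppose first that both inequalities are strict. While $|b|<a$ we have $\ddot a>0$, so $a\ge a(0)+\dot a(0)\sigma$ and $a$ increases. Hence $I$ is nonincreasing for every solution of the linear equation $\ddot b=-2ab$. The solution with data $(1,0)$ is therefore bounded by $1$. The solution with data $(0,1)$ is bounded by $\sigma$, because it is concave up to its first maximum and is bounded by that maximum afterwards. Thus
\[
|b|\le|b(0)|+|\dot b(0)|\,\sigma\le a(0)+\dot a(0)\,\sigma\le a ,
\]
with the middle inequality strict, so $|b|<a$ persists.

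By continuous dependence, the displayed chain also holds under the non-strict hypotheses. The function $\ddot a\ge0$ is analytic. It does not vanish identically, since $a^2\equiv b^2$ forces $q\equiv0$. So for $\sigma>0$ the last inequality is strict, and $\dot a$ is positive and nondecreasing.
\end{proof}

\begin{lemma}\label{L2}
(a) If a solution is unbounded in the future, then after a rotation $a,\dot a\to+\infty$ at a finite time $\sigma_*$. As $\sigma\to\sigma_*$, $I$ stays bounded and $b$ has infinitely many zeros. (b) A nonzero solution that is bounded on $\mathbb R$ has $E_0>0$.
\end{lemma}

\begin{proof}
(a) The projection of $q$ on one of the valleys is at least $|q|/2$. So after a rotation there is a time at which $a$ is as large as we like and $\dot a>0$. The energy gives $ab^2\le E_0+a^3/3$, whence $a^2/2\le\ddot a\le a^2$ from then on. Thus $I$ is nonincreasing, and $a,\dot a\to\infty$ in finite time. From $\dot a^2\le\frac23a^3+\text{const}$ we get $2a\ge(12-o(1))(\sigma_*-\sigma)^{-2}$. Since $12>\frac14$, Sturm comparison with Euler's equation shows that $b$ oscillates.

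(b) If $E_0\le0$, then $|q|^2$ is convex by Eq.~\eqref{ids}, hence constant. This forces $p\equiv0$ and $q\equiv0$.
\end{proof}

\subsection{Poincar\'e Section}

Let $\mathcal W$ be the open sector $0<\theta<2\pi/3$. Call the ray $\theta=0$ the wall $+$, and the ray $\theta=2\pi/3$ the wall $-$. Each wall lies on an invariant line, so an orbit coming from $\mathcal W$ meets that line transversally, even at the origin. The exit time and exit state therefore depend continuously on the initial point. When an orbit crosses a wall, we reflect it back into $\mathcal W$. This \emph{folding} preserves the equation and $|q|$.

We use the rotating unit vector $\mathbf e=e^{-i\theta/2}$, which is the unstable eigendirection of the linearized force. Put
\begin{equation}
\varphi=\tfrac32\theta,\quad C=\cos\varphi,\quad S=\sin\varphi,\quad
p=(u+iv)\,\mathbf e,\quad w=r\dot\theta=vC-uS .
\end{equation}
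Then $S>0$ in $\mathcal W$, $q=re^{i\varphi}\mathbf e$ and $\bar q^2=r^2e^{-i\varphi}\mathbf e$. Hence
\begin{equation}
\dot r=uC+vS,\qquad
\dot u=r^2C-\frac{wv}{2r},\qquad
\dot v=-r^2S+\frac{wu}{2r},\qquad
\frac{d(rw)}{d\sigma}=-2r^3SC .
\label{frame}
\end{equation}
The function $\eta=\im q^{3/2}=r^{3/2}S$ is positive in $\mathcal W$, vanishes on its boundary, and satisfies $\dot\eta=\frac32r^{1/2}v$. Where $v=0$ we have $\dot v=-S(r^2+u^2/2r)<0$. So every critical point of $\eta$ along an orbit in $\mathcal W$ is a strict maximum.

Every orbit with $E_0>0$ leaves $\mathcal W$. For unbounded orbits this follows from Lemma~\ref{L2}(a). If a bounded orbit stayed in $\mathcal W$, then $\eta$ would be eventually monotone, hence constant on a limit orbit. The constant cannot be positive, by the previous paragraph. If it is zero, the limit orbit lies on an invariant line, where $\ddot a=a^2$ has no nonzero bounded solution.

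Consequently, each passage through $\mathcal W$ meets the section $\Sigma=\{v=0\}$ exactly once, and transversally. On $\Sigma$ modulo scaling we use the coordinates
\begin{equation}
z=(C,\Pi)\in(-1,1)\times\mathbb R,\qquad \Pi=u\,r^{-3/2}S^{-4/3}.
\end{equation}
Reflection in the bisector of $\mathcal W$ acts as $z\mapsto-z$, and time reversal acts as $\Pi\mapsto-\Pi$. Define
\begin{equation}
\begin{gathered}
\mathcal R=\big\{|C|\le\cos\tfrac{3\pi}8,\ |\Pi|\le\tfrac43\big\},\\
\mathcal E_\pm=\{\pm C\ge0,\ \pm\Pi\ge0\}\setminus\operatorname{int}\mathcal R,\qquad
\mathcal B=\{C\,\Pi\le0\}\setminus\operatorname{int}\mathcal R .
\end{gathered}
\end{equation}
These four closed sets cover the section. In $\mathcal R$ the position makes an angle of at least $\pi/4$ with every valley, and $E_0>0$. At $E_0=1$ the set $\mathcal R$ is compact and $r$ is bounded below on it.

\begin{lemma}\label{L3}
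An orbit starting in $\mathcal E_\pm$ leaves $\mathcal W$ through the wall $\pm$, escapes along that valley, and never returns to $\mathcal R$. An orbit through $\mathcal B$ is unbounded in the past and has not met $\mathcal R$ earlier.
\end{lemma}

\begin{proof}
By the symmetries it suffices to treat $\mathcal E_+$. Scale to $r=1$, so that $0<\theta\le\pi/3$ and $p=ue^{-i\theta/2}$ with $u\ge0$. If $\theta\le\pi/4$, Lemma~\ref{L1} applies at once.

Otherwise $\Pi\ge\frac43$ and $S^2>0.85$, so $u^2\ge\frac{16}9S^4>1.28$. Put $m=\dot a-\dot b$ and $n=\dot a+\dot b$. Their initial values are positive, with $m_0n_0=u^2\cos\theta>0.64$. As long as $b>a$ and $m,n>0$, the coordinate $a$ increases and $b$ decreases. Hence $b\le\sqrt3/2$, $b\le\sqrt3a$, and
\[
\dot m=a^2-b^2+2ab>0,\qquad \dot n=(a-b)^2-2b^2\ge-\tfrac32 .
\]
Initially $b-a<0.37$, so this stage lasts less than $0.37/m_0$. During it, $n>n_0-0.56/m_0>0$. It therefore ends with $a=b$ and $|\dot b|<\dot a$, and Lemma~\ref{L1} applies.
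\end{proof}

If the orbit of $z\in\mathcal R$ does not exit through the origin, let $F(z)\in\Sigma$ be the next section point of the folded orbit. Lemma~\ref{L3} gives $F(z)\notin\mathcal B$. Let $\mathcal D_\pm$ be the set of $z\in\mathcal R$ that exit through the wall $\pm$ and have $F(z)\in\mathcal R$. The set $\mathcal D=\mathcal D_+\cup\mathcal D_-$ is disjoint from $\mathcal E_+\cup\mathcal E_-$.

\subsection{Invariant Cones}

Write a variation as $(\delta q,\delta p)=(\xi\mathbf e,\nu\mathbf e)$ and put $\omega=w/2r$. The variational equation is
\[
\dot\xi=\nu+i\omega\xi,\qquad \dot\nu=2r\bar\xi+i\omega\nu .
\]
It preserves the plane spanned by the generators of the flow and of the scaling,
\[
X_1=(u+iv,\ r^2e^{-i\varphi}),\qquad X_2=(2re^{i\varphi},\ 3u+3iv).
\]
The imaginary parts of $X_1$ and $X_2$ have determinant
\begin{equation}
D=3v^2+2r^3S^2,
\end{equation}
which is positive in $\mathcal W$ and at wall crossings. Hence every variation has, modulo $X_1$ and $X_2$, a unique representative with $\xi$ and $\nu$ \emph{real}. Folding leaves this representative unchanged.

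To keep the representative real, we subtract $k_1X_1+k_2X_2$ from the right side of the variational equation, where
\[
k_1=\omega\,(3v\xi-2rS\nu)/D,\qquad k_2=\omega\,(r^2S\xi+v\nu)/D .
\]
This gives $\dot\xi=\nu-k_1u-2k_2rC$ and $\dot\nu=2r\xi-k_1r^2C-3k_2u$. Thus
\begin{equation}
\begin{pmatrix}\dot\xi\\ \dot\nu\end{pmatrix}
=\begin{pmatrix}*&G/D\\ \Gamma&*\end{pmatrix}
\begin{pmatrix}\xi\\ \nu\end{pmatrix},\qquad
G=D-w^2,\qquad
\Gamma=2r-\frac{3r}{2D}\,(v^2C^2-u^2S^2)\ge\frac{3r}2 .
\label{red}
\end{equation}
The diagonal entries will not matter. Wherever $G>0$, both off-diagonal entries are positive. A nonzero vector with $\xi,\nu\ge0$ then moves into the open quadrant $\xi,\nu>0$ and stays there.

\begin{lemma}\label{L4}
$G>0$ along every passage through $\mathcal W$ whose section point lies in $\mathcal R$. In the coordinates $(C,\Pi)$, all entries of $DF$ are positive on $\mathcal D$.
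\end{lemma}

\begin{proof}
At the section point $u^2\le\frac{16}9r^3$, so $G=S^2(2r^3-u^2)>0$. By time reversal it suffices to treat later times, at which $v<0$. Equations~\eqref{frame} give $\dot D=3uvw/r$ and
\[
r\dot G=w\,(3uv+4r^3SC+2\dot rw).
\]
Multiply by $S$ and substitute $uS=vC-w$, $\dot rS=v-wC$ and $2r^3S^2=G+w^2-3v^2$. The result is
\begin{equation}
rS\,\dot G=2Cw\,G+|v|\,\big(w^2-3Cw|v|\big).
\label{G}
\end{equation}
At a first zero of $G$ we would have $w^2=D>3v^2$. If $Cw\le0$ there, Eq.~\eqref{G} gives $\dot G>0$, which is impossible.

Suppose instead that $Cw>0$, say $C,w>0$. By the last of Eqs.~\eqref{frame}, $rw$ and $C$ both increase as we go back in time to the section. Hence $C\le\cos\frac{3\pi}8<1/\sqrt3$ at the supposed zero, and again $\dot G>0$. So $G$ has no zero in $\mathcal W$. On a wall, $G=2v^2>0$.

It remains to express $(\xi,\nu)$ in the coordinates of $\Sigma$. Take $r=1$ and $v=0$, and add $\tau X_1$ to the real variation to make it tangent to $\Sigma$. With $\chi=\xi+\tau u$ we have $\delta r=\chi C$, $\delta\theta=-\chi S$, and
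\[
\delta u+i\,\delta v=\nu+\tau e^{-i\varphi}+\tfrac i2u\,\delta\theta .
\]
The condition $\delta v=0$ gives $\tau=-\chi u/2$, so $\chi=2\xi/(2+u^2)$. Therefore
\begin{equation}
\delta C=\frac{3S^2}{2+u^2}\,\xi,\qquad
\delta\Pi=S^{-4/3}\big[\nu+(-\tfrac12-\tfrac32+2)\,\chi uC\big]=S^{-4/3}\nu .
\label{coord}
\end{equation}
The quadrant $\xi,\nu\ge0$ is thus the coordinate quadrant. For $z\in\mathcal D$, we have $G>0$ all the way from $z$ to $F(z)$, and Eq.~\eqref{red} completes the proof.
\end{proof}

\subsection{Symbolic Dynamics}

An \emph{unstable curve} is a piecewise $C^1$ curve in $\mathcal R$ that runs from $\mathcal E_-$ to $\mathcal E_+$, with nonzero tangent satisfying $dC,d\Pi\ge0$. The next lemma is a version of the Conley--Moser conditions \cite{Moser}.

\begin{lemma}\label{L5}
The sets $\mathcal D_\pm$ are compact. For every unstable curve $\gamma$ and each sign, $\gamma\cap\mathcal D_\pm$ is a single arc, and $F$ maps it onto an unstable curve.
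\end{lemma}

\begin{proof}
By symmetry we treat the sign $+$.

Suppose first that the orbit of $z_0\in\mathcal R$ exits through the origin, with velocity $p$. Lemma~\ref{L1}, applied backward in time, shows that $-p$ makes an angle greater than $\pi/4$ with both walls. So $p$ lies within $\pi/12$ of the valley $\theta=-2\pi/3$. Shortly afterwards, the unfolded orbit satisfies the strict hypotheses of Lemma~\ref{L1} for that valley. The same holds for the orbit of every $z$ near $z_0$. Between its exit from $\mathcal W$ and that moment, such an orbit is too close to the origin to meet $\mathcal R$, and afterwards it is too close in angle to the valley. Hence $F(z)\notin\mathcal R$, which proves that $\mathcal D_\pm$ are closed. If $z$ exits through the wall $+$, the valley $-2\pi/3$ is folded onto the wall $-$, so $F(z)\in\mathcal E_-$.

Let $\gamma_+$ be the relatively open part of $\gamma$ that exits through the wall $+$. It contains the final endpoint of $\gamma$ but not the initial one. At the exit, the scale-invariant quantity $a/|\dot b|^{2/3}$ has variation $\xi/|\dot b|^{2/3}$. By Eqs.~\eqref{red}, \eqref{coord} and Lemma~\ref{L4}, it increases strictly along each component of $\gamma_+$. It is positive, and it tends to zero at a point that exits through the origin. So no component can terminate at such a point. Hence $\gamma_+$ is one interval, running from an orbit through the origin to the final endpoint of $\gamma$.

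The continuous curve $F(\gamma_+)$ therefore starts in $\mathcal E_-$, ends in $\mathcal E_+$ by Lemma~\ref{L3}, and avoids $\mathcal B$. At its points in $\mathcal R$, both coordinates increase strictly. So it can enter $\mathcal R$ only from $\mathcal E_-$ and leave only into $\mathcal E_+$. Since $\mathcal E_-$ and $\mathcal E_+$ are disjoint closed sets, it crosses $\mathcal R$ exactly once.
\end{proof}

Expansion now follows from Wojtkowski's argument \cite{Woj}. At $E_0=1$, the map $F$ preserves an area form $\varrho\,dC\wedge d\Pi$ with $\varrho>0$. On the quadrant put $\|dz\|=(\varrho\,dC\,d\Pi)^{1/2}$. If $DF=(f_{ij})$, then
\begin{equation}
\|DF\,dz\|^2\ge\frac{f_{11}f_{22}+f_{12}f_{21}}{f_{11}f_{22}-f_{12}f_{21}}\,\|dz\|^2\ge\mu^2\|dz\|^2
\label{exp}
\end{equation}
with a constant $\mu>1$ on the compact set $\mathcal D$. Time reversal gives the same statement for $F^{-1}$ and the opposite quadrant. Hence the set $\Lambda$ of points whose full $F$-orbit lies in $\mathcal D$ is compact and uniformly hyperbolic.

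An orbit in $\mathcal K$ cannot pass through the origin. There, either $p$ or $-p$ would lie within $\pi/6$ of a valley, and Lemma~\ref{L1} would apply. By Lemma~\ref{L3}, all its section points lie in $\mathcal R$. Conversely, orbits through $\Lambda$ are bounded. So the folded set $\mathcal K$ is the suspension of $\Lambda$.

Assign to each point of $\Lambda$ its \emph{itinerary}, the sequence of walls that it hits. By Lemma~\ref{L5} every finite word is followed by some orbit segment in $\mathcal R$. By compactness, every sequence in $\{+,-\}^{\mathbb Z}$ is an itinerary.

Suppose that two distinct points have the same itinerary. After a time reversal if necessary, they lie on a common unstable curve. By Lemma~\ref{L5}, all forward images of the arc between them are arcs of unstable curves. From the first image on, their $\|\cdot\|$-lengths are positive and grow exponentially by Eq.~\eqref{exp}. But the lengths of unstable curves are bounded, since $2(dC\,d\Pi)^{1/2}\le dC+d\Pi$. This contradiction shows that the itinerary map is a homeomorphism, and proves the first two assertions of Theorem~\ref{T2}.

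\subsection{Two Periodic Orbits with Different Mean Square Radius}

By Eq.~\eqref{ids}, a nonconstant periodic solution has $\langle|p|^2\rangle=\frac65E_0>0$, where brackets denote time averages. After scaling to $E_0=1$ it lies in $\mathcal K$. Its mean square radius $c$ is then given by the scale-invariant formula
\begin{equation}
c^3=\frac{36}{25}\,\frac{\langle|q|^2\rangle^3}{\langle|p|^2\rangle^2}.
\label{c}
\end{equation}
We construct two such solutions by Schauder's fixed point theorem. Below, $[f]_k$ is the $k$th Fourier coefficient of $f$ and $\|f\|_1=\sum_k|[f]_k|$, a submultiplicative norm. In each case the right sides of the equations define a continuous map of a closed convex set. The map is compact because of the denominators of order $k^2$, so we only need to check that it preserves the set.

\subsubsection{An orbit circling the origin}

Seek $q=Ae^{i\sigma}+Be^{-2i\sigma}+\zeta$, where $\zeta=\sum q_ke^{ik\sigma}$ runs over $k\equiv1\pmod3$ with $|k|\ge4$, and all coefficients are real. Equation~\eqref{ms} is satisfied if
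\[
B=-\frac12-\frac{[\bar\zeta^2]_1}{2A},\qquad
A=\big(-B(4+2q_4)-[\bar\zeta^2]_{-2}\big)^{1/2},\qquad
q_k=-\frac{[\bar q^2]_k}{k^2}.
\]
Take the set $1.4\le A\le1.43$, $|B+\frac12|\le0.001$, $\|\zeta\|_1\le0.025$. The new $B$ is within $0.025^2/2.8<0.001$ of $-\frac12$. The new $A^2$ lies in $[1.97,\,2.03]\subset[1.4^2,\,1.43^2]$. The new $\zeta$ has norm at most
\[
\tfrac1{16}\big[B^2+2(A+|B|)\|\zeta\|_1+\|\zeta\|_1^2\big]<\tfrac{0.35}{16}<0.025 .
\]
So a solution exists. It satisfies $\langle|q|^2\rangle\le A^2+B^2+\|\zeta\|_1^2<2.282$ and $\langle|p|^2\rangle\ge A^2+4B^2>2.966$. Equation~\eqref{c} gives $c^3<1.95<1.25^3$.

\subsubsection{An orbit oscillating across a valley}

Seek $a=a_0+\tilde a$ and $b=B\cos\sigma+\tilde b$. Here $\tilde a=\sum a_k\cos k\sigma$ runs over even $k\ge2$, $\tilde b=\sum b_k\cos k\sigma$ runs over odd $k\ge3$, and $[\cdot]_k$ denotes cosine coefficients. Equations~\eqref{ab} are satisfied if
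\begin{align*}
a_0&=\frac{1-a_2}{2}-\frac{[\tilde a\tilde b]_1}{B},&
B&=\big(2a_0^2+2\langle\tilde a^2\rangle-2\langle\tilde b^2\rangle\big)^{1/2},\\
a_k&=\frac{[b^2-\tilde a^2]_k}{k^2+2a_0},&
b_k&=\frac{2[\tilde ab]_k}{k^2-2a_0}.
\end{align*}
Take the set $|a_0-\frac12|\le0.04$, $0.64\le B\le0.78$, $\|\tilde a\|_1\le0.07$, $\|\tilde b\|_1\le0.015$. The new $a_0$ is within $0.037$ of $\frac12$. The new $B^2$ lies in $[0.42,\,0.59]\subset[0.64^2,\,0.78^2]$. Moreover,
\[
\sum_{k\ge2}\big|[b^2-\tilde a^2]_k\big|\le\tfrac12B^2+2B\|\tilde b\|_1+\|\tilde b\|_1^2+\|\tilde a\|_1^2<0.333,
\qquad 2\|\tilde ab\|_1\le0.1113 .
\]
The new norms of $\tilde a$ and $\tilde b$ are thus at most $0.333/4.92<0.07$ and $0.1113/7.92<0.015$. So a solution exists.

For this solution, $m:=\langle b^2\rangle=\langle a^2\rangle\ge0.46^2$ and $\langle|q|^2\rangle=2m$. Since $k^2|a_k|<0.333$ and $(k^2-1)|b_k|<0.113$,
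\[
\langle|p|^2\rangle-m=\tfrac12\sum k^2a_k^2+\tfrac12\sum(k^2-1)b_k^2
<\tfrac12(0.07\cdot0.333+0.015\cdot0.113)<0.013 .
\]
Hence $c^3>11.52\,m^3/(m+0.013)^2>2.16>1.29^3$. This completes the proof of Theorem~\ref{T2}.

\section{Energy Growth under Modulation (arbitrary amplitude and frequency)}
\label{growth}

\subsection{Upper Bound}

Measure the size of a state by $N=|Q|^{1/2}+|Q'|^{1/3}$.

\begin{lemma}\label{L6}
Consider solutions of Eq.~\eqref{Q} that exist on $[s-1,s+1]$. As $N(s)\to\infty$, uniformly over such solutions and over $s$, $E(s)\to+\infty$ and the state $(Q/h,\,Q'/h^{3/2})$ at time $s$ approaches $\mathcal K$.
\end{lemma}

\begin{proof}
Take a sequence with $N\to\infty$. Divide $Q$ by $N^2$, and multiply the time measured from $s$ by $N$. The equation becomes $\ddot q+\tilde gq=\bar q^2$ on $[-N,N]$, with $\tilde g\to0$ in $C^1$. Along a subsequence, the initial states converge to a nonzero state of Eq.~\eqref{ms}.

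For $|\tilde g|\le\frac14$ and $|d\tilde g/d\sigma|\le1$, the open region
\[
a>1,\qquad \dot a>1,\qquad b^2+\frac{\dot b^2}{2a+\tilde g}<\frac{a^2}2
\]
is forward invariant. Indeed, the left side of the last inequality is nonincreasing there, and $\ddot a\ge a^2/4$. Solutions in this region blow up within a universal time.

If the limit solution were unbounded in either time direction, it would enter a symmetric copy of this region by Lemma~\ref{L2}(a). So would the approximating solutions, contradicting their existence on $[-N,N]$. The limit is therefore bounded, and $E_0>0$ by Lemma~\ref{L2}(b). Since $E/N^6\to E_0$, both claims follow.
\end{proof}

Substitution in Eq.~\eqref{H} gives $\beta\mathcal H=E+O(1+N^5)$. By Lemma~\ref{L6}, along a trapped solution $E$ is bounded below and
\begin{equation}
\beta\mathcal H=E+O\big(1+|E|^{5/6}\big).
\label{HE}
\end{equation}
It therefore suffices to study $h$.

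Suppose that an interval of length at most $T_s$ is divided into blocks of duration $O(h^{-1/2})$, on which $|Q|/h$ is bounded. Let $c(s)$ be the step function equal on each block to the mean of $|Q|^2/h^2$. Since $g'$ varies by $O(h^{-1/2}\|g''\|_\infty)$ on a block, Eq.~\eqref{drift} gives
\begin{equation}
\Delta h=\frac16\int g'(s)\,c(s)\,ds+O\big(h^{-1/2}\|g'\|_{C^1}\big).
\label{block}
\end{equation}
The error term also covers incomplete blocks at the two ends.

Fix $\delta>0$. For large $\Theta$, the mean of $|q|^2$ over every orbit segment of duration $\Theta$ in $\mathcal K$ lies in $[c_--\delta,c_++\delta]$. Otherwise a limit of empirical measures would contradict the definition of $c_\pm$. By Lemma~\ref{L6} and continuous dependence, there is an $h_1$ such that on every block $[s,\,s+\Theta h(s)^{-1/2}]$ of a trapped solution with $h(s)\ge h_1$, the mean lies in $[c_--2\delta,c_++2\delta]$.

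The positive and negative parts of $g'$ each integrate to $\frac12\Var g$ over a period. After enlarging $h_1$, Eq.~\eqref{block} shows that $h$ gains at most $\frac1{12}(c_+-c_-)\Var g+O(\delta)=\kappa T+O(\delta)$ per period while $h\ge h_1$. Over part of a period it gains a bounded amount. Summing from the last time at which $h\le h_1$, or from a fixed initial time, and letting $\delta\to0$, we get $\limsup h/t\le\kappa$. With Eq.~\eqref{HE}, this proves Theorem~\ref{T1}(i).

Since $c_+>c_-$, we have $\kappa=0$ exactly when $\dddot\beta+4\dot\beta=0$. In that case $g$ and $E$ are constant, and Lemma~\ref{L6} bounds $N$ along a trapped solution. This proves Theorem~\ref{T1}(iii).

\subsection{Persistence of the Horseshoe}

Equation~\eqref{Q} has the same reflection symmetries as Eq.~\eqref{ms}, so we fold it in the same way and use the same section. Choose a compact neighborhood $U$ of $\mathcal D$ on which $F$ is smooth, $DF$ has positive entries, and Eq.~\eqref{exp} holds with some $\mu>1$. For $z\in U$ and large $h$, the variables $(z,s,h)$ are coordinates on the extended section.

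During one return, freeze $h$ at its initial value and use the scaling of Sec.~\ref{model}. The equation is
\[
\ddot q+h^{-1}g(s+h^{-1/2}\sigma)\,q=\bar q^2 .
\]
If $\tau$ is the return time in $\sigma$, the new values of $s$ and $h$ are
\[
\hat s=s+h^{-1/2}\tau,\qquad
\hat h^3=h^3+\tfrac12h^{3/2}\int_0^\tau g'(s+h^{-1/2}\sigma)\,|q|^2\,d\sigma .
\]
The scaled equation and its initial state are $C^2$ in $(z,s,h^{-1/2})$, and the crossings are transverse. So the return map satisfies
\begin{equation}
(\hat z,\hat s,\hat h)=(F(z),s,h)+O(h^{-1/2})\quad\text{in the $C^1$ norm.}
\label{ret}
\end{equation}

Choose $L>1$ so that the diagonal of $\mathcal R$, and the images under $DF|_U$ of all vectors in the closed quadrant, have slopes in $(1/L,L)$. For slopes in $[1/L,L]$, $\|dz\|$ is comparable to the Euclidean norm. Call a $C^1$ curve in $(z,s,h)$-space \emph{admissible} if it projects to an unstable curve with slopes in $[1/L,L]$ and satisfies
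\begin{equation}
|ds|+|dh|\le M h^{-1/2}\|dz\| .
\label{adm}
\end{equation}
Along an admissible curve, $s$ and $h$ vary by only $O(h^{-1/2})$.

\begin{lemma}\label{L7}
There are $M$ and $h_*$, depending only on a bound for $\|g\|_{C^2}$, with the following property. For either sign, every admissible curve in $\{h\ge h_*\}$ contains a closed arc whose orbits hit the wall of that sign and return on an admissible curve.
\end{lemma}

\begin{proof}
Fix $1<\mu_2<\mu_1<\mu$. For $z\in U$ and $Mh^{-1/2}\le1$, Eq.~\eqref{ret} gives
\[
|d\hat s|+|d\hat h|\le(M+M_0)\,h^{-1/2}\|dz\| ,
\]
with $M_0$ independent of $M$. For large $h$, the slope of $d\hat z$ lies in $[1/L,L]$, $\|d\hat z\|\ge\mu_1\|dz\|$, and $(\hat h/h)^{1/2}\le\mu_1/\mu_2$. Taking $M=M_0/(\mu_2-1)$ and then $h_*$ large, we see that condition \eqref{adm} is preserved.

Let $\gamma$ be the projection of the given curve. By compactness, $\mathcal D$ is at a positive distance from $\mathcal E_+\cup\mathcal E_-$, and $F(\mathcal D)$ is at a positive distance from $\mathcal B$. So we can extend the arc $\gamma\cap\mathcal D_\pm$ within $\gamma\cap U$ by a fixed small length at both ends. By Lemma~\ref{L5} and the slope bounds, the image of the extended arc under $F$ overshoots $\mathcal R$ at both ends by a fixed distance. It also stays a fixed distance from $\mathcal B$. For large $h_*$, the perturbed image therefore runs from $\mathcal E_-$ to $\mathcal E_+$ and avoids $\mathcal B$. Its part in $\mathcal R$ is the required admissible curve.
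\end{proof}

\begin{lemma}\label{L8}
For every $c\in[c_-,c_+]$ and $\delta>0$ there is a finite word with the following property. If $h$ is large enough, every orbit segment that follows this word through Lemma~\ref{L7} has mean of $|Q|^2/h^2$ within $\delta$ of $c$.
\end{lemma}

\begin{proof}
Consider first the limit system. By compactness and the injectivity of the itinerary map, two orbit segments in $\mathcal R$ that follow the same long word are close except near their ends. So the duration of a segment and the integral of $|q|^2$ over it are determined by the word, up to errors that are uniformly $o(\text{length})$.

The values $c_\pm$ are attained by ergodic measures. By Birkhoff's theorem, there are arbitrarily long words with means close to $c_+$, and likewise for $c_-$. Every concatenation of words is allowed, so joining two of them in suitable proportion gives a mean within $\delta/2$ of $c$. For this fixed word, the claim follows by continuous dependence as $h\to\infty$.
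\end{proof}

\subsection{Orbits with the Optimal Rate}

We now apply the switching mechanism of Ref.~\cite{GT}. Assume $\kappa>0$, and fix $c\in(c_-,c_+]$ and a small $\delta$. Let $W_+$ and $W_-$ be the words that Lemma~\ref{L8} provides for $c$ and $c_-$. Start at $t=0$ from the diagonal of $\mathcal R$, with $h=h_0$ large and constant. This curve is admissible.

If $g'\ge0$ at the first point of the current admissible curve, use Lemma~\ref{L7} repeatedly to follow $W_+$. Otherwise follow $W_-$. Then repeat with the new curve.

All points of the current curve have the same $s$ up to $O(h^{-1/2})$, and each word lasts $O(h^{-1/2})$. So the rule misjudges the sign of $g'$ only where $|g'|=O(h^{-1/2}\|g''\|_\infty)$. For every orbit ending on the current curve, Eq.~\eqref{block} gives the following increment over each elapsed period:
\begin{equation}
\Delta h=\frac{c-c_-}{12}\Var g+\big[O(\delta)+O_\delta(h^{-1/2})\big]\,\|g'\|_{C^1}.
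\label{gain}
\end{equation}
For small $\delta$ and large $h$, this is at least half of its first term. Within one period, $h$ changes by a bounded amount. Hence, if $h_0$ is large enough, $h$ never falls below the levels required by Lemmas~\ref{L7} and \ref{L8}. The construction then continues indefinitely.

Each time $h$ has become large enough, we replace $\delta$ by $\delta/2$ and change the words accordingly. The selected arcs pull back to nested compact arcs of the initial curve. Let $Q$ be the solution starting at a common point of these arcs.

For this solution $h\le h_0+O(s)$, and each return takes a time of order $h^{-1/2}$. So the return times do not accumulate, and $Q$ is trapped. Equation~\eqref{gain} shows that $h\to\infty$, so $\delta\to0$, and
\[
\frac ht\longrightarrow\frac{c-c_-}{12\,T}\Var g .
\]
As $c$ ranges over $(c_-,c_+]$, this limit ranges over $(0,\kappa]$. With Eq.~\eqref{HE}, this proves the first claim of Theorem~\ref{T1}(ii).

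Exchanging $W_+$ and $W_-$ reverses the sign of the first term in Eq.~\eqref{gain}. With $\delta$ fixed, we can therefore raise $h$ to any level, lower it until it is within a bounded distance of $h_0$, and repeat with higher and higher levels. This proves the second claim and completes the proof of Theorem~\ref{T1}.

\subsection{Sinusoidal Modulation}

Suppose that $\kappa=0$ for the coupling \eqref{sin}. Then $\beta$ is a trigonometric polynomial, and the identity $\lambda^2\beta^5=1$ holds for all complex $t$. This is impossible, because $\lambda$ has complex zeros. So $\kappa>0$.

Equation~\eqref{small} follows from Eq.~\eqref{kappa}, the mean value $2/\pi$ of $|\sin|$, and the expansion
\[
\lambda_0^{2/5}\beta=1-\tfrac25\epsilon\cos\Omega t+\tfrac7{50}\epsilon^2(1+\cos2\Omega t)+O(\epsilon^3).
\]
For large $\Omega$, the third derivative dominates in Eq.~\eqref{kappa}, which gives the $\Omega^3$ law.

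For $c=c_+$, the initial level $h_0$ depends only on upper bounds for $T_s$, $\|g\|_{C^2}$ and $\|g'\|_{C^1}/\Var g$. Since $g'$ is analytic in $\epsilon$, the numerator and denominator of this ratio vanish to the same order at $\epsilon=0$. All three quantities are therefore bounded for $0<\epsilon\le\frac12$. This proves the Corollary.

\section{Discussion}

The cubic term dominates at high energy, yet the leading effect of its modulation is reversible. It only makes the energy breathe with the factor $\lambda^{2/5}$. The lasting gain comes from the residual term $gQ$ in Eq.~\eqref{Q}, which couples to the mean square radius of the orbit. An optimal orbit stays as wide as possible while $g$ rises and as narrow as possible while $g$ falls. This is why Eq.~\eqref{kappa} is the product of a property of the monkey saddle and the total variation of $g$.

There is no threshold in $\epsilon$ for this transport and no need for resonance overlap. The only distinguished frequency in Eq.~\eqref{small} is $\Omega=2$, where the growth is weaker, because there the sinusoid agrees to first order with a removable coupling. The $\Omega^3$ law does not conflict with the high-frequency averaging of Ref.~\cite{source}. Averaging applies while the drive is fast compared with the orbit, whereas the orbital frequency grows as $E^{1/6}$ and exceeds any fixed $\Omega$ at high enough energy. Fast modulation therefore cannot stabilize the whole phase space.

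The results have three limitations. The accelerating orbits follow a hyperbolic set in an open system, so they are unstable, and we do not claim that they are typical. They start at high energy, and we do not prove that they can be reached from below the escape energy. Finally, $c_+-c_-$ is defined exactly and shown to exceed $0.04$, but we have no closed form for it.

\section{Conclusion}

For every positive $C^4$ periodic coupling, the maximal energy growth of non-escaping H\'enon--Heiles orbits is $\mathcal H\sim\lambda^{2/5}(\kappa t)^3$ when the rate $\kappa$ of Eq.~\eqref{kappa} is positive. The rate vanishes exactly when the Ermakov transformation makes the system autonomous, and this never happens for a sinusoidal drive. The perturbative picture of energy transport is thereby replaced, at high energy, by a sharp law valid for all relative amplitudes $0<\epsilon<1$ and all frequencies.

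\end{document}
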